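\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\pg}{\overline{P_2+P_3}}
\newcommand{\GG}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\case}[1]{\medskip\noindent{\bf Case~#1}\ }

\begin{document}
\title{Optimal chromatic bound for ($P_2+P_4$, $\pg$)-free graphs\\ with large clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ($P_2+P_4$, $\pg$)-free graph $G$ with sufficiently large clique number satisfies $\chi(G)\le\lfloor\frac32\om(G)\rfloor$. The bound is tight, and the forest $P_2+P_4$ cannot be enlarged. For the subclass of ($P_2+P_3$, $\pg$)-free graphs, Char and Karthick stated the bound $\max\{\om+3,\lfloor\frac32\om\rfloor-1\}$. We show that it fails for every $\om\ge8$, and that the optimal bound for this subclass is $\max\{\om+3,\lfloor\frac32\om\rfloor\}$ for every $\om\ge3$.
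\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi$, $\om$ and $\alpha$ denote the chromatic, clique and stability numbers. We write $G+H$ for disjoint union and $[n]$ for $\{1,\dots,n\}$. Containment of graphs is always induced, and so are all paths and cycles that we name. A vertex is \emph{complete} to a set if it is adjacent to all its members, \emph{anticomplete} to it if it is adjacent to none, and \emph{mixed} on it otherwise. A vertex set is \emph{multipartite} if it induces a complete multipartite graph, that is, a $(K_2+K_1)$-free graph. The graph $\pg$, the \emph{paraglider}, is a $C_4$ together with a vertex that has exactly three neighbors in it.

Gy\'arf\'as \cite{Gy} asked for the optimal $\chi$-binding function of the $(F,\overline F)$-free graphs when $F$ is a forest. For $F=P_2+P_3$ and $\om\ge3$, Char and Karthick \cite{CK} gave the answer $\max\{\om+3,\lfloor\frac32\om\rfloor-1\}$. Earlier, Huang and Karthick \cite{HK} had proved $\chi\le\lceil\frac32\om\rceil$ for ($P_5$, $\pg$)-free graphs.

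Here we replace $P_2+P_3$ by $P_2+P_4$. Every $(P_2+P_4)$-free graph satisfies $\chi\le\binom{\om+2}3$ \cite{BC}. Bounds that are sharp for large $\om$ are known if one also forbids a diamond \cite{AKH,Wang}, a $K_t-e$ \cite{WY}, or a $K_4$ with an added vertex of degree two \cite{CW}. We know of no such result when the second graph is the paraglider. We prove the following.

\begin{thm}\label{main}
There is a constant $\om_0$ such that every ($P_2+P_4$, $\pg$)-free graph $G$ with $\om(G)\ge\om_0$ satisfies $\chi(G)\le\lfloor\frac32\om(G)\rfloor$.
\end{thm}

Equivalently, the whole class satisfies $\chi\le\max\{\om+c_0,\lfloor\frac32\om\rfloor\}$ for some constant $c_0$. The term $-1$ of \cite{CK} is absent because that bound is false for $\om\ge8$; see example (I) below. The error is in \cite[Lemma~15]{CK}, where the induction hypothesis is applied to a subgraph that need not satisfy the assumption of the lemma. Reusing the case analysis of \cite[Sections~3.1--3.4]{CK} and the structure theorem of \cite{HK}, we obtain the correct function for all $\om\ge3$. The proof of Theorem~\ref{main} uses neither.

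\begin{thm}\label{small}
Every ($P_2+P_3$, $\pg$)-free graph $G$ satisfies $\chi(G)\le\max\{\om(G)+3,\lfloor\frac32\om(G)\rfloor\}$.
\end{thm}

\begin{thm}\label{tight}
\begin{enumerate}[label=(\alph*),nosep]
\item The bound of Theorem~\ref{small} is attained for every $\om\ge3$. Hence Theorem~\ref{main} is tight.
\item In Theorem~\ref{main} we must have $\om_0\ge10$, and so $c_0\ge5$.
\item Let $H$ contain $P_2+P_3$, with $H\notin\{P_2+P_3,\,P_2+P_4,\,P_6\}$. Then there is no constant $c_0$ such that all $(H,\pg)$-free graphs satisfy $\chi\le\max\{\om+c_0,\lfloor\frac32\om\rfloor\}$.
\end{enumerate}
\end{thm}

Our value of $\om_0$ comes from Ramsey's theorem and is very large. We do not know whether $\om_0=10$ suffices.

The examples come from one construction. For a graph $F$ and $Z\subseteq V(F)$, let $L(F,Z)$ be the line graph of $F$ together with a clique $\{s_z:z\in Z\}$, where $s_z$ is adjacent to the edges of $F$ that do not contain $z$. Suppose first that $F$ is complete and $Z=V(F)$. The common neighbors of two disjoint edges then form the join of a $C_4$ and a clique, and those of $s_z$ and an edge at $z$ form a clique minus a perfect matching. Both sets are multipartite. So this graph is $\pg$-free, and hence so is every $L(F,Z)$. Note that the nonneighbors of $s_z$ form a clique.

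\begin{enumerate}[label=(\Roman*)]
\item Let $G_k=L(K_{2,k},Z)$, where $Z$ is the side of size $k\ge2$. This is the graph used in \cite{CK,HK}. It consists of three cliques $\{a_i\}$, $\{b_i\}$ and $\{s_i\}$, $i\in[k]$. The edges between the first two are the edges $a_ib_i$, and the only nonneighbors of $s_i$ are $a_i$ and $b_i$. Define $G_k^+$ in the same way after attaching a pendant edge to each of the two vertices outside $Z$. It has $3k+2$ vertices, $\alpha=2$ and $\om=k+1$. So it is $(P_2+P_3)$-free, and $\chi\ge\lceil\frac{3k+2}2\rceil=\lfloor\frac32\om\rfloor$.
\item The graph $L(K_7,V(K_7))$ is $(P_2+P_4)$-free: no $s_z$ lies in a $P_2+P_4$, and a $P_2+P_4$ in the line graph of $F$ needs eight vertices of $F$. It has $\om=7$. The seven colors of the $s_z$ cover at most seven edges of $K_7$, so $\chi\ge7+\lceil14/3\rceil=12$.
\item The graph $L(K_{3,k},Z)$, where $Z$ is the side of size $k\ge3$, has $\alpha=3$ and $\om=k+2$. The same count gives $\chi\ge k+2k/3$.
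\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{tight}]
For (a), use (I), and the complement of the Schl\"afli graph ($\om=3$, $\chi=6$) joined to a clique, as in \cite{CK}. For (b), join (II) to a $K_2$, which gives $\om=9$ and $\chi\ge14$. In (c), if $H$ has a cycle, use graphs of large girth and chromatic number. If $H$ is a forest, then the graphs (III) are $H$-free. Otherwise $\alpha(H)\le3$, so $H$ has six vertices and a perfect matching, and is therefore $P_2+P_4$ or $P_6$.
\end{proof}

Let $\GG$ be the class of ($P_2+P_4$, $\pg$)-free graphs. For a large constant $c$, put
\[
f(x)=\max\{\tfrac32x,\ \tfrac{13}9x+c\},\qquad\text{so that}\qquad f(x-y)\le f(x)-\tfrac{13}9y\quad\text{for }y\ge0 .
\]
Call $G\in\GG$ \emph{critical} if $\chi(G)>f(\om(G))$ and no proper induced subgraph has this property. We show that there is no critical graph. All other constants are independent of $c$. By the bound of \cite{BC}, choosing $c$ large makes the clique number $\om$ of a critical graph as large as we need.

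Section~\ref{sec:prop} collects general properties of $\GG$. Sections~\ref{sec:prism} and~\ref{sec:c5} exclude two kinds of subgraphs from critical graphs. Section~\ref{sec:main} shows that one of them must occur, and Section~\ref{sec:small} proves Theorem~\ref{small}.

\section{Properties of ($P_2+P_4$, $\pg$)-free graphs}\label{sec:prop}

Let $G\in\GG$. For nonadjacent $u,v$, let $\mu(u,v)$ be the set of their common neighbors. A \emph{cocktail party graph} is a complete multipartite graph whose parts, called \emph{pairs}, have size two. The first two properties below restate the definition of $\GG$, and we use them without reference.

\begin{enumerate}[label=(R\arabic*),leftmargin=1.1cm]
\item {\it No vertex has exactly three neighbors in a $C_4$, and every $\mu(u,v)$ is multipartite.}

\item {\it A set anticomplete to an edge is $P_4$-free, and hence perfect. A set anticomplete to a $P_4$ is stable.}

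\item\label{nest} {\it Let $u,v$ be adjacent vertices outside a clique $K$. Then their neighborhoods in $K$ are nested, or each has exactly one vertex that the other lacks.}

If $a\in K$ is adjacent only to $u$, and $b,b'\in K$ only to $v$, then $b'$ has three neighbors in the cycle $uvba$. $\diamond$

\item\label{party} {\it Let $\Gamma$ induce a cocktail party graph with at least four pairs, and let $M(\Gamma)$ be the set of vertices complete to some pair. Then each vertex of $M(\Gamma)$ is complete to all pairs but at most one, $M(\Gamma)$ is multipartite, and $\mu(x,y)\subseteq M(\Gamma)$ for all nonadjacent $x,y\in M(\Gamma)$.}

A vertex complete to one pair forms a multipartite set with the other pairs, which gives the first assertion. So any three vertices of $M(\Gamma)$ are complete to a common pair, and do not induce $K_2+K_1$. Finally, $\mu(x,y)$ is multipartite and contains two pairs, so each of its vertices is complete to one of them. $\diamond$

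\item\label{five} {\it For every $C_5$, say $C=v_0v_1v_2v_3v_4$, there are ten stable sets, together containing $C$, such that the neighborhood in $C$ of every vertex outside them is an edge, a $P_3$, or all of $C$.}

For each $i$, take the part of $\mu(v_{i-1},v_{i+1})$ that contains $v_i$, and the set of vertices anticomplete to $C-v_i$. (Compare \cite[Theorem~3]{HK}.) $\diamond$
\end{enumerate}

We also use a \emph{selection principle}: if each of $N$ objects excludes at most $r$ others, then there are at least $N/(2r+1)$ objects of which none excludes another. It holds because the graph of exclusions is $2r$-degenerate. Finally we need the following theorem.

\begin{thm}[Karthick and Maffray \cite{KM}]\label{KM}
Every $(P_6,C_4)$-free graph satisfies $\chi\le\lceil\frac54\om\rceil$.
\end{thm}

\section{($P_2+P_4$, $\pg$)-free graphs that contain a large prism}\label{sec:prism}

An \emph{$n$-prism} consists of cliques $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ joined exactly by the edges $a_ib_i$. Let $G\in\GG$ contain one, with $n\ge20$. For $w\notin A\cup B$, let $I(w)$ and $J(w)$ be the sets of indices of its neighbors in $A$ and in $B$. If these sets meet, then they are equal, because each $a_ia_jb_jb_i$ is a $C_4$. If they are disjoint and nonempty, then both are singletons: for $i,i'\in I(w)$ and $j\in J(w)$, the set $\mu(w,a_j)$ would contain $a_i,a_{i'},b_j$. So $V(G)$ is partitioned into
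\begin{align*}
S&=\{w: I(w)=J(w),\ |I(w)|\ge n-3\}, & D_1&=A\cup\{w: J(w)=\es,\ |I(w)|\ge n-3\},\\
\Lambda&=\{w: |I(w)|,|J(w)|\le n-4\}, & D_2&=B\cup\{w: I(w)=\es,\ |J(w)|\ge n-3\}.
\end{align*}

\begin{lemma}\label{prism}
The following hold, also with the two sides exchanged.
\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is a clique and $D_1$ is $P_4$-free.
\item The edges between $D_1$ and $D_2$ form a matching. The ends of such an edge, called \emph{mates}, have the same neighbors in $S$.
\item $\Lambda$ is stable.
\item A vertex of $D_1\sm A$ that has a neighbor in $\Lambda$ is complete to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Two vertices of $S$ have common neighbors $a_i,a_j,b_l$ with distinct indices, and so are adjacent. Any four vertices of $D_1$ are anticomplete to an edge of $B$.

(ii) Let $w\in D_1$ and $z\in D_2$ be adjacent. Then $wa_ib_iz$ is a $C_4$ for all but at most six $i$. Each vertex of $S$ is adjacent to $a_i$ and $b_i$ for some such $i$, and hence to both or neither of $w,z$. Suppose that $w$ has another neighbor $z'\in D_2$, and choose two indices $i,j$ that give a $C_4$ for both edges. If $z'$ is adjacent to $z$, it has three neighbors in $wa_ib_iz$. Otherwise $\mu(z,z')$ contains $b_i,b_j,w$.

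(iii) Let $w,w'\in\Lambda$ be adjacent, with index sets $I,J$ and $I',J'$. By \ref{nest}, $I\cup I'$ and $J\cup J'$ have size at most $n-3$. If an index $q$ lies in neither, then some path $a_pa_qb_qb_r$ is anticomplete to $ww'$. So the four sets cover $[n]$. By the description of the index sets above, we may assume that $J=I'=\es$ and $I\cup J'=[n]$. Take $i\notin J'$ and distinct $j,p,q\notin I$. Then the path $ww'b_jb_i$ is anticomplete to $a_pa_q$.

(iv) Let $w\in D_1\sm A$ be adjacent to $\lambda\in\Lambda$ but not to $a_i$. By \ref{nest}, $I(\lambda)\subsetneq I(w)$. For $l\in I(w)\sm I(\lambda)$, the path $\lambda wa_la_i$ is anticomplete to two vertices of $B$.
\end{proof}

\begin{lemma}\label{toGk}
A critical graph that contains a $1233$-prism contains $G_{240}$.
\end{lemma}
\begin{proof}
Call $i$ \emph{bad} if $D_1$ has an edge $w_iw_i'$ anticomplete to $a_i$. The ends of this edge have at most five other nonneighbors in $A$. If there are $12$ bad indices, selection gives two of them, $i$ and $j$, such that $a_j$ is complete to $\{w_i,w_i'\}$ and $a_i$ is adjacent to $w_j$. As $D_1$ is $P_4$-free, $w_j$ is adjacent to $w_i$ and $w_i'$. But then $\mu(a_j,w_j)$ contains $w_i,w_i',a_i$. So at most $11$ indices are bad, and likewise for $D_2$.

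If $1200$ of the vertices $a_i$ have a nonneighbor $s_i\in S$, then selection gives a $G_{240}$. Otherwise there are $11$ indices, say those in $[11]$, that are bad on neither side and for which $a_i$ and $b_i$ are complete to $S$. For $i\in[9]$, the sets $E_i=D_1\sm N(a_i)$ and $F_i=D_2\sm N(b_i)$ are stable.

Four colors suffice for three indices. Give $E_1,E_2,F_1,F_2$ the colors $1,2,3,4$. Color each remaining vertex of $E_3$ with $3$ or $4$, and each remaining vertex of $F_3$ with $1$ or $2$, avoiding the color of its mate. So $13$ stable sets cover $\Lambda$ and all $E_i,F_i$ with $i\in[9]$. Delete these sets.

A remaining clique in $S\cup D_1$ is complete to $\{a_1,\dots,a_9\}$, and similarly for $S\cup D_2$. Any other remaining clique has size at most $|S|+2\le\om-9$. Hence $\chi(G)\le13+f(\om-9)\le f(\om)$, a contradiction.
\end{proof}

\subsection*{Graphs that contain a $G_k$}

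Let $G\in\GG$ contain $G_k$ with $k\ge20$, and use the partition given by its $k$-prism. Put $S_0=\{s_1,\dots,s_k\}\subseteq S$, $M_1=M(A\cup S_0)$ and $M_2=M(B\cup S_0)$. By \ref{party}, and since $S$ is a clique, $S\subseteq M_j\subseteq S\cup D_j$. Thus $M_1\cap M_2=S$, and $S\sm S_0$ is complete to $A\cup B$. The clique $(S\sm\{s_1\})\cup\{a_1,b_1\}$ shows that $|S|\le\om-1$.

Let $X_j=M_j\sm S$ and $Y_j=D_j\sm M_j$. For $s\in S$, let $X_j(s)$ consist of the other vertices in the part of $M_j$ that contains $s$. A part of $M_j$ that avoids $S$ is \emph{free}. Each $M_j$ has at most $m:=\om-|S|$ free parts.

A vertex of $Y_1$ is adjacent to $s_i$ only if it is nonadjacent to $a_i$, and similarly for $Y_2$. So such a vertex has at most three neighbors in $S_0$. By Lemma~\ref{prism}(ii), two mates therefore lie in $Y_1$ and $Y_2$, or in two free parts, or in $X_1(s)$ and $X_2(s)$ for some $s$.

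\begin{lemma}\label{Gk}
\begin{enumerate}[label=(\roman*),nosep]
\item Each vertex of $X_1\cup Y_2$ has a neighbor on every edge of $Y_1$.
\item If $Y_1$ contains a triangle, then $Y_2=\es$ and $X_1$ is a clique.
\item Each vertex of $\Lambda$ has at most $k+3$ neighbors in $A\cup B\cup S_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given an edge of $Y_1$ and the vertex $v$, choose two indices $i,j$ such that $s_i,s_j$ are anticomplete to the edge and $v$ is adjacent to $a_i,a_j,s_i,s_j$ (if $v\in X_1$) or to $b_i,b_j$ (if $v\in Y_2$). Now consider the path $vs_ib_jb_i$ or $vb_is_js_i$, respectively.

(ii) By (i), each vertex of $X_1\cup Y_2$ has two neighbors in the triangle. So $Y_2=\es$ by Lemma~\ref{prism}(ii). Any two vertices of $X_1$ have a common neighbor outside $M_1$, and are adjacent by \ref{party}.

(iii) A vertex $\lambda\in\Lambda$ has at most $k$ neighbors in each of $A\cup S_0$ and $B\cup S_0$. So we are done unless $I(\lambda)=J(\lambda)$ has four elements $i,p,q,r$. In that case $\lambda$ is nonadjacent to $s_i$, and $\mu(\lambda,s_i)$ contains $a_p,a_q,b_r$.
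\end{proof}

\begin{thm}\label{noprism}
No critical graph contains a $1233$-prism.
\end{thm}
\begin{proof}
Suppose that $G$ does. Take a $G_k$ in $G$ with $k$ maximum, so that $k\ge240$ by Lemma~\ref{toGk}. For $s\in S\sm S_0$ there is no edge between $X_1(s)$ and $X_2(s)$, since such an edge gives a $G_{k+1}$. By symmetry, one of the following holds.
\begin{enumerate}[label=(\Alph*),nosep]
\item $Y_1$ and $Y_2$ are triangle-free, and hence bipartite. Put $D=X_1$.
\item $Y_1$ contains a triangle, so $Y_2=\es$ and $X_1$ is a clique. Put $D=D_1$.
\end{enumerate}
Let $E_i=D\sm N(a_i)$ and $F_i=X_2(s_i)$. These sets are stable: in (A) we have $E_i=X_1(s_i)$, and in (B) we use Lemma~\ref{Gk}(i). The $E_i$ may overlap, and a vertex that is assigned several colors keeps any one of them. The set $D^\circ=D\sm\bigcup E_i$ is complete to $A$, so it is $(\om-k)$-colorable. Call $i$ \emph{plain} if $E_i\cup\{s_i\}$ is stable. In (A) every index is plain. For distinct plain $i,j$, the sets
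\begin{equation}\label{pair}
E_i\cup\{s_i\},\qquad F_j\cup\{s_j\},\qquad F_i\cup E_j
\end{equation}
are stable. Let $R$ be the set of vertices outside $\Lambda\cup S_0\cup\bigcup(E_i\cup F_i)$.

\begin{claim}\label{ext}
If $k\ge6\om/7$, then $G-\Lambda$ has no $\lfloor\frac32\om\rfloor$-coloring with at most $4(\om-k)+16$ colors on $R$.
\end{claim}
\noindent{\it Proof of Claim~\ref{ext}.} By Lemma~\ref{prism}(iv), the neighbors of a vertex of $\Lambda$ lie in $A\cup B\cup S_0\cup R$. They would carry at most $k+4(\om-k)+19\le\frac{10}7\om+19$ colors. Since $\Lambda$ is stable and $\om$ is large, the coloring would extend to $G$. $\Diamond$

\case1 {\it More than $100$ indices are not plain.}

Then (B) holds. For each such $i$, choose a neighbor $w_i\in E_i$ of $s_i$; it lies in $Y_1$. Select $20$ of these indices so that $w_i$ is adjacent to $a_j$ whenever $i\ne j$. The selected $w_i$ form a clique, since $D_1$ is $P_4$-free. So the selected vertices form a $G_{20}$ whose prism consists of the $s_i$ and the $w_i$. Its two multipartite sets are $M_1$ and $M_3:=M(\{a_i\}\cup\{w_i\})$. We have $D_1\subseteq M_3$, because a vertex $v\in D_1\sm M_3$ with selected neighbors $a_i,a_j$ would give a path $va_iw_jw_i$ in $D_1$.

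Put $S_2=S$, $S_3=M_1\cap M_3$ and $X_3=Y_1$. Then $V(G)\sm\Lambda=M_1\cup X_2\cup X_3$, and $X_2$ is anticomplete to $X_3$. Apply Lemma~\ref{prism} to both prisms. For $j\in\{2,3\}$ we get the following.
\begin{itemize}[nosep]
\item $S_j\cup X_j$ is multipartite, and $S_j$ and $M_1\sm S_j$ are cliques. (Note that $M_1\sm S_3\subseteq S$.)
\item The edges between $M_1\sm S_j$ and $X_j$ form a matching, and the ends of each have the same neighbors in $S_j$.
\end{itemize}
In particular, the parts of $M_1$ have size at most two. Let $h\le|S|\le\om-1$ be the number of parts of size two. Call such a part \emph{$j$-active} if its vertex outside $S_j$ has a neighbor in $X_j$. The $j$-active parts and these neighbors induce some $G_l$, so at most $k$ parts are $j$-active.

Suppose that we mark $z\ge1$ parts of size two so that, for each $j$, at most $z$ of the $j$-active parts are unmarked. We color $G-\Lambda$ from a palette of $\om+z$ colors. Give two colors to each marked part of $M_1$ and one to each other part. For each $j$, every part of $X_j$ will be monochromatic. If it is anticomplete to some $s\in S_j$, give it the color of $s$, unless $s$ lies in an unmarked $j$-active part.

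At most $z+\om-|S_j|$ parts of $X_j$ remain, and exactly that many colors are absent from $S_j$. Each of these colors occurs on at most one vertex of $M_1$, so it is forbidden for at most one part. A remaining part with a nonneighbor in $S_j$ has none of them forbidden. A part complete to $S_j$ has at most $\om-|S_j|$ of them forbidden, because its neighbors in $M_1\sm S_j$ are complete to $S_j$. By Hall's theorem, the remaining parts can be given distinct permitted colors.

If $k\ge6\om/7$, mark any $z=\lceil h/2\rceil\le\lfloor\om/2\rfloor$ parts. Each of $R\cap S$, $R\cap X_1$, $R\cap X_2$ and $R\cap X_3$ is complete to $A$ or to $B$, and has one color for each of its parts. So at most $4(\om-k)$ colors occur on $R$, contrary to Claim~\ref{ext}.

If $k<6\om/7$, put $\theta=k/(h+k)$. Sort the $h$ parts into four classes according to the values of $j$ for which they are active. Mark a fraction $\theta$ of each class, rounded up. Then $\theta h\le z\le\theta h+4$, and at most $(1-\theta)k=\theta h$ of the $j$-active parts are unmarked. Since $\theta h\le6\om/13$, we get $\chi(G)\le\frac{19}{13}\om+5\le f(\om)$.

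\case2 {\it At most $100$ indices are not plain, and $k\ge6\om/7$.}

Put $t=|S|-\lfloor\om/2\rfloor$. Then $8\le t\le\lfloor\om/2\rfloor$ and $t+m=\lceil\om/2\rceil$. Choose disjoint sets $J,J'$ of plain indices, of sizes $t$ and $m$. Color $S$ with $|S|$ colors, and give $E_j$ the color of $s_j$ for $j\in J$. Use one new color for each other $E_i$, and reserve $\om-k$ new colors for $D^\circ$. The palette has $|S|+\om-t=\lfloor\frac32\om\rfloor$ colors.

Give $X_2(s)$ the color of $s$, unless $s=s_j$ with $j\in J$. Give the free parts of $M_2$ the colors of the sets $E_i$, $i\in J'$; this is proper because their mates lie in $D^\circ$. The other $\om-t-m=\lfloor\om/2\rfloor$ new colors suffice for the $t$ sets $F_j$, $j\in J$, whose mates have colors of $S$.

In (A), it remains to color $Y_1$ and $Y_2$. Assign to each of the two stable classes of $Y_1$ the colors of four vertices $s_i$ with $i\notin J$, and to each class of $Y_2$ the colors of four vertices $s_j$ with $j\in J$, all distinct. The former colors do not occur on $X_1$, and the latter do not occur on $X_2$. A vertex of $Y_1\cup Y_2$ has at most three neighbors in $S_0$, so one of its four colors is available. At most $3(\om-k)+16$ colors occur on $R$, contrary to Claim~\ref{ext}.

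\case3 {\it At most $100$ indices are not plain, and $k<6\om/7$.}

Suppose that (A) holds. Use five colors on $\Lambda\cup Y_1\cup Y_2$, and $\lceil3k/2\rceil$ colors as in \eqref{pair}. Use one color on $X_1(s)\cup\{s\}\cup X_2(s)$ for each $s\in S\sm S_0$. As in Lemma~\ref{toGk}, four colors suffice for three free parts from each side. Hence $\chi(G)\le\frac32k+\frac43(\om-k)+9\le\frac{31}{21}\om+9\le f(\om)$.

Suppose that (B) holds. The set $(S\sm S_0)\cup D^\circ$ is complete to $A$, so we can color it from a palette of $N=\lfloor f(\om-k)\rfloor$ colors. For $s\in S\sm S_0$, give $X_2(s)$ the color of $s$. Exactly $N-(\om-k)+m$ colors of the palette are absent from $S$. Since $X_1$ is a clique, each is forbidden for at most one free part of $M_2$. So all free parts but one can be colored greedily from these colors. Give the last one a new color.

At least $N-(\om-k)$ colors of the palette are still absent from $M_2$. Use them on as many sets $F_i$ with $i$ plain as possible, and give each corresponding $E_i\cup\{s_i\}$ a new color. At most $\max\{0,\om-N\}$ plain indices remain; treat them in pairs as in \eqref{pair}. Use two new colors for every index left over, and one for $\Lambda$. Since $N\le f(\om)-\frac{13}9k$,
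\[
\chi(G)\le\max\Big\{N+k,\ \frac{N+\om}2+k\Big\}+103\le\max\Big\{f(\om)-\frac{4k}9,\ \frac{f(\om)}2+\frac{31\om}{42}\Big\}+103\le f(\om).
\]
This contradiction completes the proof.
\end{proof}

\section{($P_2+P_4$, $\pg$)-free graphs that contain a large blow-up of $C_5$}\label{sec:c5}

Indices are now taken modulo $5$. A \emph{ring} is a graph partitioned into five cliques $Q_0,\dots,Q_4$, possibly empty, such that each $Q_i$ is anticomplete to $Q_{i+2}$. It is a \emph{$t$-blow-up} of $C_5$ if each $Q_i$ has size $t$ and is complete to $Q_{i+1}$.

\begin{lemma}\label{ring}
Every ring satisfies $\chi\le\frac75\om+1$.
\end{lemma}
\begin{proof}
Each $Q_i\cup Q_{i+1}$ induces a perfect graph; fix an $\om$-coloring of it. Pad each $Q_i$ to size $\om$ with isolated vertices. The colorings give perfect matchings of nonadjacent vertices between consecutive sets. The union of these matchings consists of cycles of lengths $5\ell$, where the numbers $\ell$ sum to $\om$.

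Four consecutive vertices of a cycle form a stable set. So a cycle with $\ell\ge3$ needs at most $\lceil5\ell/4\rceil\le7\ell/5$ colors. A cycle with $\ell=1$ is stable. Three cycles with $\ell=2$ need at most eight colors. Indeed, use two colors on each, leaving consecutive vertices in $Q_0,Q_1$, in $Q_1,Q_2$ and in $Q_3,Q_4$, respectively. Then add the vertex in $Q_3$ to the first pair and the vertex in $Q_4$ to the second. At most two cycles with $\ell=2$ are left, and each needs at most three colors.
\end{proof}

\begin{thm}\label{noblow}
Let $d=10\cdot5^5+55$. No critical graph contains a $3d$-blow-up of $C_5$.
\end{thm}
\begin{proof}
Suppose that $G$ does. Let $Q_i$ consist of five vertices of the $i$th clique. For each of the $5^5$ copies of $C_5$ in $\bigcup Q_i$, delete the ten stable sets of \ref{five}. We continue to refer to adjacency with the deleted sets $Q_i$. If a remaining vertex is mixed on some $Q_i$, then, up to one of the ten symmetries of $C_5$, it is complete to $Q_1\cup Q_2$, mixed on $Q_3$, and anticomplete to $Q_4\cup Q_0$.

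Let $y,y'$ belong to this class. They are adjacent. Otherwise either $\mu(y,y')$ contains $Q_1$ and a vertex of $Q_3$, or there is a path $yqq'y'$ anticomplete to $Q_0$. Suppose that $q\in Q_3$ is adjacent to $y$ and not to $y'$. Every nonneighbor $q'\in Q_3$ of $y$ is adjacent to $y'$, as otherwise $y'yqq'$ is a path anticomplete to $Q_0$. By \ref{nest}, each of $y,y'$ has exactly one nonneighbor in $Q_3$. The cycle $yqq'y'$ shows that no other vertex of the class has the same neighbors in $Q_3$ as $y$. So either all vertices of the class have the same neighbors in $Q_3$, or the class has at most five vertices. In the latter case delete it.

Each $Q_i$ is now split by at most two neighborhoods. So it has two vertices $v_i,v_i'$ with the same remaining neighbors. Among the remaining vertices, let $B_i$, $Y_i$ and $U$ consist of those whose neighborhood in $v_0v_1v_2v_3v_4$ is $\{v_{i+2},v_{i+3}\}$, $\{v_{i-1},v_i,v_{i+1}\}$ and everything, respectively. Delete the isolated vertices of each $G[B_i]$, and call the result $G'$. We have deleted at most $d$ stable sets, so $\chi(G)\le\chi(G')+d$ and $|Y_i|\ge2d$. Because of the vertices $v_i'$,
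\begin{quote}
within $V(G')\cup\{v_0,\dots,v_4\}$, no $C_4$ contains a $v_i$, and no $P_4$ is anticomplete to a $v_i$.
\end{quote}
Below, a path or cycle in parentheses is one that would violate this. Lower-case letters denote vertices of the corresponding sets.

The set $Y_i\cup U$ is a clique, since it is complete to $\{v_{i-1},v_{i-1}',v_{i+1}\}$. Also $Y_i$ is anticomplete to $Y_{i+2}\cup B_i$ (for $i=0$: $y_0y_2v_3v_4$ and $y_0b_0v_2v_1$). One of $B_4,B_1$ is empty ($b_4v_2v_3b_1$). By symmetry, we may assume that $B_2=B_3=B_4=\es$, and that $B_1=\es$ if $B_0=\es$.

No vertex $y$ of $Y_1\cup Y_2\cup Y_3\cup Y_4\cup B_1$ is mixed on an edge $bb'$ of $B_0$ ($v_1ybb'$ or $v_4ybb'$). If $y\in Y_2\cup Y_3\cup B_1$, then $\{y,v_4,v_0,v_1\}$ induces a $P_4$, so $y$ has a neighbor on every edge of $B_0$. Hence $Y_2\cup Y_3\cup B_1$ is complete to $B_0$.

\case1 $B_1=\es$.

Let $B'$ and $B''$ be the sets of vertices of $B_0$ with a neighbor in $Y_1$ and in $Y_4$, respectively. They are disjoint ($by_1v_0y_4$). The set $B'$ is complete to $U$ ($by_1uv_3$) and is a clique ($by_1b'v_3$ or $by_1y_1'b'$). The same holds for $B''$. So $Y_0$, $Y_1$, $Y_2\cup B'$, $Y_3\cup B''$, $Y_4$ form a ring complete to $U$. The set $B^\circ=B_0\sm(B'\cup B'')$ is a union of components of $G[B_0]$, and its other neighbors in $G'$ lie in $K=Y_2\cup Y_3\cup U$.

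If $K$ is a clique, put $y=|Y_2\cup Y_3|\ge4d$. Then $K\cup B^\circ$ needs at most $y+f(\om-y)\le f(\om)-d$ colors. By Lemma~\ref{ring}, $G'-B^\circ$ needs at most $\frac75\om+1\le f(\om)-d$ colors. Gluing along $K$ gives $\chi(G)\le f(\om)$.

Otherwise $B_0\cup U$ lies in some $\mu(y_2,y_3)$ and is multipartite. As $G[B_0]$ has no isolated vertex, $B^\circ=\es$ or $B^\circ=B_0$. Keep one vertex from each part of $B^\circ\cup U$, in $U$ when possible. The neighborhood in $G'$ of each discarded vertex is contained in that of the kept vertex, so $\chi(G')$ does not change. The kept vertices of $B^\circ$ can be added to the clique $Y_2$ of the ring. So $\chi(G)\le\frac75\om+1+d\le f(\om)$.

\case2 $B_0,B_1\ne\es$.

The set $B_0$ is a clique ($bv_2b'b_1$), and likewise $B_1$. No vertex of $U$ is mixed on $B_0\cup B_1$ ($ub_0b_1v_4$ or $ub_1b_0v_2$). Thus no vertex of $G'$ is mixed on $B_0$ or on $B_1$. Moreover $Y_1$ is complete to $Y_2$ ($b_0y_2v_1y_1$). By symmetry, $Y_i$ is complete to $Y_{i+1}$ for $i=1,2,3,4$.

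If $y_0$ and $y_1$ are nonadjacent, then the path $v_4y_0v_1y_1$ shows that $y_1$ is complete to $B_0$. By symmetry, $y_0$ is complete to $B_1$. Conversely, two such vertices are nonadjacent, since otherwise a second vertex of $B_0$ has three neighbors in the cycle $y_1b_0b_1y_0$.

Split each of the eight sets $Y_0,\dots,Y_4,B_0,B_1,U$ according to adjacency to $B_0$ and $B_1$. We get at most $32$ cliques, any two of which are complete or anticomplete to each other. Delete those of size one. Every remaining vertex has an adjacent twin, so the remaining graph is $(C_4,P_1+P_4)$-free, and in particular $P_6$-free. By Theorem~\ref{KM}, $\chi(G)\le\lceil\frac54\om\rceil+32+d\le f(\om)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The empty set counts as a clique cutset of a disconnected graph.

\begin{lemma}\label{fourK}
If $G\in\GG$ has no clique cutset, then $G$ is $4K_4$-free.
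\end{lemma}
\begin{proof}
Otherwise choose pairwise disjoint and anticomplete connected sets $Z_1,\dots,Z_4$, each containing a $K_4$, with maximal union. Then no other vertex has neighbors in exactly one $Z_i$. Say that such a vertex \emph{covers} $Z_i$ if it has a neighbor on every edge of $Z_i$. Two vertices that cover the same two sets have a $K_2+K_1$ in their common neighborhood, and so are adjacent. In particular, the set $\Sigma$ of vertices covering at least three sets is a clique.

Suppose that $w$ is mixed on $Z_1$ and has a neighbor in $Z_2$. A path $z_1'z_1wz_2$ shows that $w$ covers $Z_3$ and $Z_4$. Then a path $z_1'z_1wz_3$ shows that it covers $Z_2$. So every vertex outside $\Sigma\cup\bigcup Z_i$ is anticomplete to all four sets, or is complete to two sets $Z_i,Z_j$ and anticomplete to the others. Let $W_{ij}$ be the clique of vertices of the latter kind. There cannot be both $w\in W_{12}$ and $w'\in W_{13}$, since $z_2wz_1w'$ or $z_2ww'z_3$ would be a path anticomplete to $Z_4$. So we may assume that only $W_{12}$ and $W_{34}$ can be nonempty.

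Let $F$ be the component of $G-(\Sigma\cup W_{12})$ that contains $Z_3$. It avoids $Z_1$, so its neighborhood is not a clique. Hence there are nonadjacent $\sigma\in\Sigma$ and $w\in W_{12}$, where $w$ has a neighbor in $F$. We may assume that $\sigma$ covers $Z_1$. Since $\mu(\sigma,w)$ is multipartite, $\sigma$ is anticomplete to $Z_2$. So $\sigma$ covers $Z_3$ and $Z_4$, and is complete to $W_{34}$.

Take a shortest path $wt_1\dots t_pw'$ through $F$ from $w$ to $W_{34}$. The $t_i$ are anticomplete to all four sets. We have $p\le1$, since otherwise $z_1wt_1t_2$ is anticomplete to $Z_3$. If $p=1$, then $t_1$ is adjacent to $\sigma$, since otherwise a path $z_1\sigma w't_1$ is anticomplete to $Z_2$. In either case, the second vertex of the path and an edge of $Z_1$ form a $K_2+K_1$ in $\mu(\sigma,w)$, a contradiction.
\end{proof}

\begin{lemma}\label{cover}
There is a constant $m_0$ such that every $4K_4$-free graph in $\GG$ that contains a $C_5$ can be partitioned into $m_0$ multipartite sets.
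\end{lemma}
\begin{proof}
Every vertex lies in one of the five sets $\mu(v_{i-1},v_{i+1})$ of the $C_5$, or is anticomplete to one of its edges. So it suffices to partition a $(P_4,jK_4)$-free graph in $\GG$ into $m(j)$ multipartite sets, for some function $m(j)$. We can take $m(1)=3$.

A connected $P_4$-free graph with at least two vertices is a join of two graphs. If it has no universal vertex, then both have a nonedge, so both are multipartite and so is their join. Now repeat the following steps while possible. Remove a universal vertex; or, if the graph is disconnected and exactly one component contains a $K_4$, remove the other components. Vertices removed in the first way form a clique, and those removed in the second way induce a $3$-colorable graph. What remains is multipartite, or $K_4$-free, or has between $2$ and $j-1$ components that contain a $K_4$. In the last case each of these is $(j-1)K_4$-free. So $m(j)=7+(j-1)m(j-1)$ will do.
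\end{proof}

\begin{lemma}\label{noC5}
Every $C_5$-free graph in $\GG$ satisfies $\chi\le\om+15$.
\end{lemma}
\begin{proof}
Holes of length at least $9$ contain $P_2+P_4$, and antiholes of length at least $7$ contain $\pg$. By the strong perfect graph theorem \cite{CRST}, we may assume that there is a $C_7$, say $v_0\dots v_6$. Delete the part of each $\mu(v_{i-1},v_{i+1})$ that contains $v_i$, and the vertices anticomplete to the cycle. These are eight stable sets.

As there is no $C_5$ and no $P_2+P_4$, each remaining vertex is complete to the cycle or has neighborhood $\{v_i,\dots,v_{i+3}\}$ in it. Call the corresponding sets $U$ and $L_i$. Each $L_i\cup U$ is a clique. Since there is no $C_5$, $L_i$ is anticomplete to $L_{i+2}$ and complete to $L_{i+3}$. If $L_0$ and $L_3$ are nonempty, then a cycle $l_0l_3v_6v_0$ shows that both are singletons. Delete every $L_i$ of size one. Up to rotation, only $U,L_0,L_1,L_2$ remain. They induce two perfect graphs glued along the clique $U\cup L_1$.
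\end{proof}

\begin{lemma}\label{ramsey}
For every $n\ge3$ there is a constant $c_1$ such that every $G\in\GG$ with no clique cutset and with $\chi(G)>\om(G)+c_1$ contains an $n$-prism or an $n$-blow-up of $C_5$.
\end{lemma}
\begin{proof}
By the last three lemmas, $V(G)$ can be partitioned into $m_0$ multipartite sets. Repeatedly choose a $C_5$ and delete the at most five parts that it meets. By Lemma~\ref{noC5}, this gives as many cycles as we wish if $c_1$ is large. By Ramsey's theorem there are $5n$ of them, $C^p=v_0^p\dots v_4^p$ for $p\in[5n]$, with the following properties. For each $i$ the vertices $v_i^p$ lie in the same multipartite set, and so form a clique. For $p>q$, the adjacency of $v_i^p$ and $v_j^q$ depends only on $(i,j)$.

For $i\ne j$, write $i\to j$ if $v_i^p$ is adjacent to $v_j^q$ for $p>q$. Write $i\Rightarrow j$ if $i\to j$ but not $j\to i$. Call $i,j$ \emph{linked} if $i\to j$ or $j\to i$. Reversing the order of the cycles reverses all arrows. We may assume that there is no $n$-prism, so $i$ and $i+1$ are always linked. Put $\mathrm{Out}(i)=\{i\}\cup\{j:i\to j\}$ and $\mathrm{In}(i)=\{i\}\cup\{j:j\to i\}$. Each of these sets is the neighborhood, in $C^1$ or in $C^{5n}$, of more than ten pairwise adjacent vertices. By \ref{five}, it consists of two or three consecutive indices, or of all five. In the last case we call it \emph{full}.

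\smallskip
(1) {\it If $i\Rightarrow h\Rightarrow j$, then $i$ and $j$ are not linked.} Otherwise $v_i^p$ and $v_j^q$ are adjacent for some $\{p,q\}=\{3,4\}$. In the clique $\{v_h^1,v_h^2,v_h^5\}$, their neighborhoods are $\{v_h^1,v_h^2\}$ and $\{v_h^5\}$. This contradicts \ref{nest}.

\smallskip
(2) {\it We never have $i\to i+2\to i$.} Suppose that $0\to2\to0$. The sets $\mathrm{In}(0)$ and $\mathrm{In}(2)$ are not both full, since $\mu(v_0^1,v_2^1)$ does not contain $C^2$. The same holds for $\mathrm{Out}(0)$ and $\mathrm{Out}(2)$. By reversal we may assume that $3\to2$. Then $\mathrm{In}(2)$ is full, so $\mathrm{In}(0)=\{0,1,2\}$ and $0\Rightarrow4$. Now $\mathrm{Out}(0)$ is full, so $\mathrm{Out}(2)=\{0,1,2\}$ and $4\Rightarrow2$. This contradicts (1).

\smallskip
(3) {\it No set is full.} If $\mathrm{Out}(0)$ is full, then $0\Rightarrow2$ and $0\Rightarrow3$ by (2). By (1), $2\to3\to2$, so $\mathrm{In}(2)$ is full. The reversed argument shows that $\mathrm{Out}(4)$ is full. Continuing, every $\mathrm{Out}(i)$ is full, contrary to (2). The sets $\mathrm{In}(i)$ are symmetric.

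\smallskip
Suppose that two nonconsecutive indices are linked, say $0\Rightarrow2$. By (3), $\mathrm{Out}(0)=\mathrm{In}(2)=\{0,1,2\}$, so $4\Rightarrow0$ and $2\Rightarrow3$. By (1), neither $0,3$ nor $4,2$ are linked. If $4\to3$, then $v_3^1$ has three neighbors in the cycle $v_4^5v_0^4v_2^3v_3^2$. So $3\Rightarrow4$. Split $[5n]$ into five intervals of length $n$. From the last interval to the first, take the vertices in positions $0,2,3,4,0$. They form an $n$-blow-up of $C_5$.

Finally, suppose that only consecutive indices are linked. If, say, $2\Rightarrow3$, then the path $v_2^1v_2^3v_3^2v_3^4$ is anticomplete to $v_0^1v_0^2$. So all links go both ways. Taking a different position from each of the five intervals gives an $n$-blow-up of $C_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A critical graph has no clique cutset and satisfies $\chi>\om+c$. If $c$ is large, Lemma~\ref{ramsey} with $n=3d\ge1233$ contradicts Theorem~\ref{noprism} or Theorem~\ref{noblow}. So every graph in $\GG$ satisfies $\chi\le f(\om)$. Since $f(\om)=\frac32\om$ for $\om\ge18c$, the theorem follows.
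\end{proof}

\section{Proof of Theorem~\ref{small}}\label{sec:small}

Two nonadjacent vertices are \emph{comparable} if their neighborhoods are nested. A \emph{banner} is a $C_4$ with a pendant vertex. The graph $H_3$ is a cycle $v_1v_2v_3v_4$ with two further nonadjacent vertices, whose neighborhoods are $\{v_1,v_2\}$ and $\{v_2,v_3\}$.

\begin{thm}[Char and Karthick {\cite[proofs of Theorems 4--8]{CK}}]\label{CK}
Let $G$ be ($P_2+P_3$, $\pg$)-free and contain a $K_{2,3}$, a banner or an $H_3$. Then $G$ has two comparable vertices, a universal vertex or a vertex of degree at most $\om+2$, or $\chi(G)\le\om+3$.
\end{thm}

Theorems 6--8 of \cite{CK} are stated with one more outcome, that $G$ is a ``nice graph''. Their proofs use it only once, at the end of Case~1 of Theorem~6. There, in the notation of \cite{CK}, $A_1\ne\es$ and three stable sets cover all vertices outside $B_2\cup D$. Properties (R2) and (R3) of \cite{CK} give $|B_2|\le2$, and their (R7) gives $\chi(G[D])\le\om-2$. So $\chi(G)\le\om+3$ in that case too.

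\begin{thm}[Huang and Karthick {\cite[Theorem 2]{HK}}]\label{HK}
Let $G$ be a connected ($P_5$, $\pg$)-free graph with no clique cutset, universal vertex or comparable vertices. Then one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item $G$ is an induced subgraph of the complement of the Clebsch graph.
\item $G$ arises from $C_5$ by substituting complete multipartite graphs for its vertices.
\item Some stable set meets every maximum clique, or has a perfect complement in $V(G)$.
\item $G$ consists of a prism with cliques $A,B$, a clique $S=\{s_1,\dots,s_h\}$, and sets $R_1,R_2$ that induce perfect graphs. The only nonneighbors of $s_i$ are $a_i$ and $b_i$. The set $R_1$ is complete to $A$ and anticomplete to $B\cup R_2$, and $R_2$ is complete to $B$ and anticomplete to $A$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $G$ be a minimal counterexample. Then $\chi(G)\ge\om+4$, and every degree is at least $\om+3$. Also $G$ has no clique cutset, no comparable vertices, and no stable set meeting every maximum clique. In particular it has no universal vertex. By Theorems~\ref{KM} and~\ref{CK}, $G$ contains a $C_4$ and is ($K_{2,3}$, banner, $H_3$)-free.

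Let $C=v_1v_2v_3v_4$ be any $C_4$, with indices modulo $4$. The other vertices lie in sets $B_i$, $D$ and $T$, according as their neighborhood in $C$ is $\{v_i,v_{i+1}\}$, $C$ or empty. Put $B=\bigcup B_i$. The following properties, and Claims~\ref{cA}--\ref{cC}, hold for every choice of $C$.

\begin{enumerate}[label=(Q\arabic*),leftmargin=1.1cm]
\item\label{q1} {\it $B_i\cup B_{i+1}$ is a clique.} As $G$ is $H_3$-free, $B_i$ is complete to $B_{i+1}$. Let $b,b'\in B_1$ be nonadjacent. Since $v_1,v_3$ are not comparable, there is $x\in B_2\cup B_3$. If $x\in B_2$, then $v_4$ has exactly one neighbor in the cycle $bv_1b'x$. If $x\in B_3$, then the edge $xv_4$ and the path $bv_2b'$ show that $x$ is adjacent to $b$, say. Then $b'$ and the cycle $bxv_4v_1$ induce a banner or a $K_{2,3}$.

\item\label{q2} {\it The edges between $B_i$ and $B_{i+2}$ form a matching, and the ends of each have the same neighbors in $D$.} Each such edge forms a $C_4$ with an edge of $C$, so this follows from \ref{q1}.

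\item\label{q3} {\it $T$ is stable. The sets $N(b)\cap D$ for $b\in B$, and $N(t)\cap(B_i\cup B_{i+1}\cup D)$ for $t\in T$, are cliques.} The set $T$ is anticomplete to a $P_3$. For the rest, $b$ or $t$ and an edge of $C$ would form a $K_2+K_1$ in the common neighborhood of two nonadjacent vertices.

\item\label{q4} {\it Let $b\in B_i$ and $b'\in B_j$ with $j=i\pm1$, and let $d\in D$ be adjacent to $b$ and not to $b'$. Then $d$ has no other neighbor in $B_i$ and no other nonneighbor in $B_j$. No other vertex of $D$ is adjacent to $b$ and not to $b'$.} Any such vertex would have three neighbors in the $C_4$ formed by $b',b,d$ and a vertex of $C$.
\end{enumerate}

The set $C\cup D$ is multipartite, with parts of size at most two. Let $r$ be its number of pairs. By \ref{q3}, and since there is no banner, each vertex of $B$ has exactly one neighbor in each pair. Call this choice its \emph{vector}. Two vertices of $B$ that agree on one pair and differ on another are adjacent, since there is no $H_3$. With \ref{q1}, this shows that nonadjacent vertices of $B$ have opposite vectors. If adjacent $u,w\in B$ differ on two pairs, they lie in a cycle $upqw$ with $p$ and $q$ from these pairs. So they do not differ on a third pair.

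\begin{claim}\label{cA}
Let $t\in T$. Then $|B_i\cup B_{i+1}|\ge4$ for all $i$, and $\{t\}\cup(N(t)\cap D)$ is complete to $B$. Up to rotation, $|B_1|,|B_3|\ge2$, and each vertex of $D\sm N(t)$ has a clique as its neighborhood in $B_1\cup B_3$.
\end{claim}
\noindent{\it Proof of Claim~\ref{cA}.} By \ref{q3} and the degree bound, $t$ has at least four neighbors in each $B_i\cup B_{i+1}$. So we may assume that it has two in each of $B_1$ and $B_3$. It is complete to these sets, since $B_i\cup T$ is $P_3$-free. By \ref{q2} there are nonadjacent $b_1\in B_1$ and $b_3\in B_3$. For any such pair, each common neighbor $x\in B_2\cup B_4\cup D$ is adjacent to $t$. Otherwise the cycle $tb_1xb_3$ forms a banner with $v_1$ or $v_2$, or an $H_3$ with $v_1$ and $v_3$. The claim now follows from \ref{q3}. $\Diamond$

\begin{claim}\label{cB}
If $b_1\in B_1$, $b_3\in B_3$ and $d\in D$ form a stable set, then $B_2\cup B_4=\es$.
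\end{claim}
\noindent{\it Proof of Claim~\ref{cB}.} By symmetry, suppose that $b_2\in B_2$. The vertex $d$ has no neighbor $b\in B_2\cup B_4$, since $b_3$ would form a banner with $b_1bdv_1$ or $b_1bdv_2$. It has no neighbor $b\in B_1$, since by \ref{q2} the vertices $b_1,b_3$ would form an $H_3$ with $bdv_3b_2$. Likewise it has none in $B_3$, and by Claim~\ref{cA} it has none in $T$. The degree bound gives $|C\cup D|\ge\om+4$, so $r\ge4$.

The vectors of $b_1$ and $b_3$ are opposite, so $d$ is in no pair. As $b_2$ is adjacent to both, $r=4$. Every other vector that occurs differs from that of $b_1$ in exactly two pairs. No two vertices $u,u'\in B$ have the same vector: one of $b_1,b_2$, say $w$, differs from it in two pairs, and $u'$ would have three neighbors in a cycle $upqw$. So $B$ is covered by four stable sets, each consisting of opposite vectors. Hence $B\cup\{d\}$ is $4$-colorable. The rest of $G$ is $(\om-1)$-colorable, with $T$ taking the color of $v_1$ and $v_3$. This is a contradiction. $\Diamond$

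\begin{claim}\label{cC}
$T=\es$.
\end{claim}
\noindent{\it Proof of Claim~\ref{cC}.} Let $t\in T$, and use the notation of Claim~\ref{cA}. Suppose that $B_2\cup B_4=\es$. A maximum clique that avoids the stable set $T\cup\{v_1,v_3\}$ must meet $B_1$ and $B_3$. It can then be enlarged by replacing its vertex in $B_3$ with $v_1,v_2$. So we may assume that $B_2\ne\es$.

Put $D'=D\sm N(t)$. The set $B\cup\{v_2,v_4\}\cup(D\sm D')$ is a union of two cliques, so $\chi(G)\le\om+1+\chi(G[D'])$. Hence $D'$ contains a triangle $\Delta$.

Suppose that some $d\in D'$ has a neighbor in $B_2\cup B_4$. By \ref{q2}, \ref{q4} and Claim~\ref{cA}, $|B_1|=|B_3|=2$, and so $|B_2|,|B_4|\ge2$. Then there is a cycle $b_1b_2b_3b_4$ with $b_i\in B_i$. For this cycle, the stable set $\{v_1,v_3,t\}$ and the vertex $v_2$ contradict Claim~\ref{cB}.

So $D'$ is anticomplete to $B_2$. By \ref{q4}, the edges from $\Delta$ to each of $B_1$ and $B_3$ form a matching. Every vertex of $B_1\cup B_3$ lies on a path $b_1tb_3$, and this path has a neighbor on each edge of $\Delta$. So every vertex of $B_1\cup B_3$ has a neighbor in $\Delta$. We can therefore write $\Delta=\{d,d',d''\}$ so that $d$ has neighbors $b\in B_1$ and $b^*\in B_3$, and $d'$ has a neighbor $b'\in B_1$. By Claim~\ref{cA}, $b$ and $b^*$ are adjacent. Now $b^*$, $d''$ and the cycle $bb'd'd$ form an $H_3$. $\Diamond$

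\begin{claim}\label{cD}
$\alpha(G)\le2$.
\end{claim}
\noindent{\it Proof of Claim~\ref{cD}.} Since $T=\es$, a stable set of size three is, up to rotation, a set $\{b_1,b_3,d\}$ as in Claim~\ref{cB}. So $B_2\cup B_4=\es$, and $d$ is in no pair. The set $\mu(b_1,d)$ is a clique. Otherwise there is a cycle $b_1b'dd'$ with $b'\in B_1$ and $d'\in D$. By \ref{q2}, $b_3$ has at most one neighbor in it, which gives a banner or contradicts Claim~\ref{cC}.

Every neighbor $b$ of $b_1$ outside $N(d)$ lies in $B_1\cup B_3$. If $b\in B_1$, then the edge $bb_1$ and the path $dv_3b_3$ show that $b$ is adjacent to $b_3$. By \ref{q2} there are at most two such neighbors in all. So $b_1$ has degree at most $\om+1$, a contradiction. $\Diamond$

\medskip
By Claim~\ref{cD}, $G$ is $P_5$-free, and Theorem~\ref{HK} applies. Outcome (c) is impossible. In (b), the substituted graphs are complete because there are no comparable vertices, so $G$ has no $C_4$.

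In (a) we have $\chi(G)\le8$, so $\om\le4$. The complement of $G$ is connected, since a $\pg$-free join without a universal vertex is multipartite. By Gallai's theorem \cite{Ga}, a vertex-critical graph with connected complement has at least $2\chi-1$ vertices. So $|V(G)|\ge2\om+7$. This contradicts the Ramsey numbers $R(3,3)=6$, $R(3,4)=9$ and $R(3,5)=14$.

In (d) we have $h\le\om-1$. Color the vertices $a_i,b_i,s_i$ with $i\le h$ using $\lceil3h/2\rceil$ colors, as in \eqref{pair}. What remains of $A\cup R_1$ is perfect and complete to $S$, and so is what remains of $B\cup R_2$. Color both with the same $\om-h$ further colors. If an edge $a_ib_i$ remains, then $\om-h\ge2$, and we can permute the colors on one side so that all these edges are properly colored. Hence $\chi(G)\le\om+\lceil h/2\rceil\le\lfloor\frac32\om\rfloor$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
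\bibitem{AKH} C.~U. Angeliya, T. Karthick and S. Huang, Tight chromatic bounds for $(P_2+P_4,K_4-e)$-free graphs, \emph{Discrete Appl. Math.} 389 (2026), 308--322.
\bibitem{BC} A.~P. Bharathi and S.~A. Choudum, Colouring of $(P_3\cup P_2)$-free graphs, \emph{Graphs Combin.} 34 (2018), 97--107.
\bibitem{CK} A. Char and T. Karthick, Optimal chromatic bound for ($P_2+P_3$, $\pg$)-free graphs, \emph{J. Graph Theory} (2024). Our numbering refers to arXiv:2205.07447, May 2022.
\bibitem{CW} L. Chen and H. Wang, Optimal chromatic bound for ($P_2\cup P_4$, HVN)-free graphs, arXiv:2511.14507.
\bibitem{CRST} M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, The strong perfect graph theorem, \emph{Ann. of Math.} 164 (2006), 51--229.
\bibitem{Ga} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 373--395.
\bibitem{Gy} A. Gy\'arf\'as, Problems from the world surrounding perfect graphs, \emph{Zastos. Mat.} 19 (1987), 413--441.
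\bibitem{HK} S. Huang and T. Karthick, On graphs with no induced five-vertex path or paraglider, \emph{J. Graph Theory} 97 (2021), 305--323. Our numbering refers to arXiv:1903.11268.
\bibitem{KM} T. Karthick and F. Maffray, Square-free graphs with no six-vertex induced path, \emph{SIAM J. Discrete Math.} 33 (2019), 874--909.
\bibitem{Wang} H. Wang, Colouring ($P_2\cup P_4$, diamond)-free graphs with $\om$ colours, arXiv:2511.13128.
\bibitem{WY} D. Wu and C. Yang, Near-optimal colorability of $(P_2\cup P_4,K_t-e)$-free graphs, arXiv:2612.43190.
\end{thebibliography}
\end{document}
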